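# Splines on planar T-meshes: a vanishing theorem for all meshes, and universality outside its range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mourrain wrote the dimension of a spline space on a T-mesh as a combinatorial term plus a homological term h, and bounded h by ordering the segments of the mesh. We strengthen his bound by an energy argument that needs no ordering. In particular, h = 0 on every T-mesh, cycles included, when m ≥ 2r+1 and m′ ≥ 2r′+1. For equal degrees and smoothness orders in the two directions this threshold is exact. For every m ≤ 2r, the dimension can be made to jump along a prescribed real algebraic set, and deciding whether it depends on the geometry is complete for the existential theory of the reals.

## 1. Introduction

### 1.1 Setting

We use the setting of Mourrain [M]. A T-mesh $\mathcal T$ is a partition into axis-parallel rectangles of a simply connected domain $\Omega$ with connected interior. Its *nodes* are the coordinates of its vertices. Let $P_m$ be the univariate real polynomials of degree at most $m$, and let $R=R_{m,m'}$ be the polynomials in $x,y$ of bidegree at most $(m,m')$.

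A *maximal segment* is a maximal connected union of collinear interior edges. It is a *maximal interior segment* (MIS) if it does not meet $\partial\Omega$. A segment $\rho$ has an equation $\ell_\rho=x-t$ or $\ell_\rho=y-s$, a smoothness order $r(\rho)\ge0$, and a *multiplicity*
$$\mu(\rho)=m-r(\rho)\quad(\rho\text{ vertical}),\qquad \mu(\rho)=m'-r(\rho)\quad(\rho\text{ horizontal}).$$
We assume that all multiplicities are positive. For constant smoothness $(r,r')$ we write $\mu=m-r$ and $\nu=m'-r'$.

The spline space $\mathcal S(\mathcal T)$ consists of the functions that lie in $R$ on each cell and are $C^{r(\rho)}$ across each $\rho$. By [M, Theorem 3.1],
$$\dim\mathcal S(\mathcal T)=\chi(\mathcal T)+h(\mathcal T).$$
Here $h\ge0$ is the dimension of a homology group and $\chi$ is combinatorial. For constant smoothness,
$$\chi=(m+1)(m'+1)f_2-(m+1)(r'+1)f_1^h-(m'+1)(r+1)f_1^v+(r+1)(r'+1)f_0,$$
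where $f_2,f_1^h,f_1^v,f_0$ count cells, horizontal and vertical interior edges, and interior vertices.

A *realization* of $\mathcal T$ is obtained by moving the nodes while keeping their order. The mesh is *stable* if all realizations give the same dimension, as in [H, HC1].

### 1.2 The best previous results

**Bounds.** Order the MISs. Let the weight $\omega(\rho)$ be the sum of $\mu(\rho')$ over the perpendicular maximal segments $\rho'$ that meet $\rho$ and either precede $\rho$ or reach $\partial\Omega$. Mourrain's main bound [M, Theorem 3.7] is
$$h\le\sum_{\rho\text{ horizontal MIS}}(m+1-\omega(\rho))_+\,\mu(\rho)+\sum_{\rho\text{ vertical MIS}}(m'+1-\omega(\rho))_+\,\mu(\rho).\tag{1}$$
The meshes for which some ordering makes the right side zero are the *diagonalizable* meshes of Li and Deng [L]. Huang [H] reduces $h$ to a canonical non-diagonalizable part of the mesh. His bound has the same value as (1) for a corresponding ordering. For highest smoothness, Huang and Chen [HC2] give upper and lower bounds that are attained on particular meshes. Shi [Sh] gives stable meshes that are not diagonalizable.

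**Low smoothness.** The formula $\dim\mathcal S=\chi$ for $m\ge2r+1$, $m'\ge2r'+1$ goes back to Deng, Chen and Feng [DCF]. It is sometimes stated with no hypothesis on the mesh. However, as noted in [L, §1], the established results need one: that the mesh be hierarchical [M, Proposition 4.3], have no cycles [SW], or be diagonalizable [L]. Example 4.2 of [L] is a mesh with four MISs for which, in the author's words, "no existing method can compute the dimension" of the $C^1$ bicubic splines.

**High smoothness.** Unstable examples appear in [LC, BOKM, GWL, LW]. Huang and Chen [HC1] ask for a classification of the stable meshes.

### 1.3 New results

Our first theorem allows a whole block of mutually supporting segments to enter (1) at once. Every segment in such a block is credited with two vertices.

**Theorem 1.** Let $B_0$ be the set of maximal segments that reach $\partial\Omega$. Let $B_1,\dots,B_k$ be an ordered partition of the MISs into blocks of the following two kinds.

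* **(a)** $B_i=\{\rho\}$. Let $\omega(\rho)$ be the sum of the multiplicities of the segments of $B_0\cup\dots\cup B_{i-1}$ that meet $\rho$.
* **(b)** Some T-mesh $\mathcal T_i$ of $\Omega$ has all its interior edges on segments of $B_0\cup\dots\cup B_i$, and has an edge on every segment of $B_i$. Let $p,q\ge1$ be integer lower bounds for the multiplicities of the vertical, respectively horizontal, segments carrying edges of $\mathcal T_i$. Put $\omega(\rho)=2p$ for horizontal $\rho\in B_i$ and $\omega(\rho)=2q$ for vertical $\rho\in B_i$.

Then (1) holds with these weights.

Using only blocks of kind (a) gives Mourrain's theorem. A single block of kind (b), with $\mathcal T_1=\mathcal T$, is available on every mesh.

**Corollary 2.** Let $\mathcal T$ be any T-mesh.

1. If $m\ge2r(\rho)+1$ for all vertical $\rho$ and $m'\ge2r(\rho)+1$ for all horizontal $\rho$, then $\dim\mathcal S(\mathcal T)=\chi(\mathcal T)$.
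2. For constant smoothness, with $n_h$ horizontal and $n_v$ vertical MISs,
$$h\le(2r+1-m)_+\,\nu\, n_h+(2r'+1-m')_+\,\mu\, n_v .$$
Equality holds if $m\le2r+1$, $m'\le2r'+1$, and every vertex on an MIS is an endpoint of some MIS.

For example, take a cell $[0,3]^2$ of a tensor-product grid, away from the boundary, and insert the pinwheel
$$[0,2]\times\{1\},\quad\{2\}\times[0,2],\quad[1,3]\times\{2\},\quad\{1\}\times[1,3].$$
For $C^1$ bicubics, Mourrain's best ordering gives $h\le4$ per pinwheel, and Corollary 2 gives $h=0$. For $C^2$ biquartics, his best ordering gives $h\le10$, and Corollary 2 gives the exact value $8$.

Our second theorem concerns the other side of the threshold. Fix constant smoothness satisfying
$$m\le2r,\qquad\text{and}\qquad \bigl(m'\le2r'+1\ \text{ or }\ 2m\le3r+1\bigr).\tag{H}$$

**Theorem 3.** Assume (H) and put $N=8m^2$. For any $g_1,\dots,g_k\in\mathbb Z[\xi_1,\dots,\xi_n]$ there are an integer $D$ and a T-mesh of a rectangle, with distinguished $x$-nodes
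$$t_0<\tau_1<\dots<\tau_n<t_1<t_2<\dots<t_N,$$
that have the following property. A realization has $\dim\mathcal S=D+m'+1$ if there is a Möbius transformation $\varphi$ with
$$\varphi(t_j)=j\quad(0\le j\le N),\qquad g_i(\varphi(\tau_1),\dots,\varphi(\tau_n))=0\quad(1\le i\le k).$$
Every other realization has $\dim\mathcal S=D$. For quadratic $g_i$, the mesh and $D$ can be computed in polynomial time.

Recall that $\exists\mathbb R\supseteq\mathrm{NP}$ is the class of problems that reduce in polynomial time to the existential theory of the reals.

**Corollary 4.** Assume (H).

1. Deciding whether a T-mesh is unstable is $\exists\mathbb R$-complete.
2. Computing the largest dimension over all realizations, which is the best possible combinatorial upper bound, is NP-hard.
3. Some unstable mesh has the same dimension in all realizations with rational nodes.
4. If $r=m-1$, computing the smallest (generic) dimension is at least as hard as deciding whether a determinant of integer affine-linear forms vanishes identically.

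A deterministic polynomial-time algorithm for the determinant problem would imply circuit lower bounds [KI].

For $m=m'$ and $r=r'$ the results form a complete dichotomy: **if $m\ge2r+1$ then $h=0$ on every mesh, and otherwise Theorem 3 applies.** They also cover highest smoothness in every bidegree. Up to exchanging $x$ and $y$, the only constant-smoothness parameters covered by neither Corollary 2(1) nor Theorem 3 are those with $(3r+1)/2<m\le2r$ and $m'\ge2r'+2$. There we prove only the bounds.

**Sources of the ideas.** The apolar pairing is also used in [M]. The integration by parts in Section 3 is a bivariate relative of Holladay's identity for univariate splines. In Section 4, the use of grids as rigid bodies is suggested by bipartite rigidity [KNN], and the treatment of crossings is Bow's device from statics. Encoding arithmetic by incidences goes back to von Staudt and Mnëv [Mn].

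## 2. A dual description of h

An *arrangement* is a finite set of horizontal and vertical segments with multiplicities, in which parallel segments are disjoint. At a vertex $\rho\cap\rho'$, the *jet* of a polynomial is its class modulo $(\ell_\rho^{\mu(\rho)},\ell_{\rho'}^{\mu(\rho')})$.

A *family* assigns to each segment a polynomial $f_\rho\in R$, taken modulo $\ell_\rho^{\mu(\rho)}$. It is *compatible* if $f_\rho$ and $f_{\rho'}$ have the same jet at each vertex $\rho\cap\rho'$.

For horizontal $\rho$, we regard $f_\rho$ as a polynomial of degree at most $m$ in $x$, with coefficients in the $\mu(\rho)$-dimensional space $\mathbb R[y]/(\ell_\rho^{\mu(\rho)})$. Prescribing its jets is then Hermite interpolation in $x$. The vertical case is symmetric.

Let $M(\mathcal T)$ be the space of compatible families on the maximal segments of $\mathcal T$ that vanish on all segments reaching $\partial\Omega$.

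**Lemma 5.** $h(\mathcal T)=\dim M(\mathcal T)$.

*Proof.* Put $I(\rho)=R\cap(\ell_\rho^{r(\rho)+1})$. Proposition 2.5 of [M] says that $h$ is the dimension of
$$\bigoplus_{\rho\text{ MIS}}I(\rho)[\rho]\Big/\big\langle\, w[\rho]-w[\rho']\,\big\rangle .$$
Here $\rho\cap\rho'$ runs over the interior vertices, $w$ runs over $I(\rho)\cap I(\rho')$, and $[\rho]=0$ if $\rho$ reaches $\partial\Omega$. The dual space therefore consists of functionals on the spaces $I(\rho)$ that agree on these intersections and vanish when $\rho$ reaches $\partial\Omega$.

On $P_m$ consider the form
$$\langle f,g\rangle=\sum_{i=0}^m(-1)^if^{(i)}(t)\,g^{(m-i)}(t).$$
Its derivative in $t$ telescopes to zero, so it does not depend on $t$. It is nondegenerate, and the orthogonal complement of the multiples of $(x-t)^{r+1}$ is the space of multiples of $(x-t)^{m-r}$.

Give $R$ the tensor product of two such forms. Then $I(\rho)^\perp=R\cap(\ell_\rho^{\mu(\rho)})$, so a functional on $I(\rho)$ is a class $f_\rho$ as above. Since $(I(\rho)\cap I(\rho'))^\perp=I(\rho)^\perp+I(\rho')^\perp$, agreement of functionals is agreement of jets. ∎

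## 3. The vanishing theorem

**Lemma 6.** Suppose that $(m,m')=(2p-1,2q-1)$, all vertical multiplicities are $p$, and all horizontal multiplicities are $q$. Then $M(\mathcal T)=0$ for every T-mesh $\mathcal T$.

*Proof.* Let $(f_\rho)\in M(\mathcal T)$. We build a spline from this family and show that it has zero energy.

*Construction of the spline.* Give each interior edge the class of its maximal segment, and give each boundary edge the class $0$. All edges along one side of a cell then carry the same class. Every vertex has a well-defined jet, which is zero on $\partial\Omega$.

For a cell $\sigma$, let $u_\sigma\in R$ be the tensor-product Hermite interpolant of the jets at its four corners. Suppose a horizontal side of $\sigma$ lies on $y=s$ and carries the class $f$. For $l<q$, the polynomial $\partial_y^l(u_\sigma-f)(x,s)$ has degree at most $2p-1$ and two zeros of order $p$. It is therefore zero, so
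$$u_\sigma\equiv f\pmod{(y-s)^q}.\tag{2}$$
The same argument works on a vertical side $x=t$, modulo $(x-t)^p$.

Let $u=u_\sigma$ on each cell $\sigma$ and $u=0$ outside $\Omega$. Across every edge, including the boundary edges, the two polynomial pieces of $u$ are congruent modulo $(x-t)^p$ or $(y-s)^q$, according to the direction of the edge.

*The energy.* Put
$$E=\sum_\sigma\iint_\sigma(\partial_x^p\partial_y^qu_\sigma)^2\,dx\,dy .$$
For $g\in P_{2q-1}$, integration by parts gives
$$\int_a^b(g^{(q)})^2\,dy=\sum_{l=0}^{q-1}(-1)^{q-1-l}\Big[g^{(l)}g^{(2q-1-l)}\Big]_a^b .$$
Apply this to $g=\partial_x^pu_\sigma(x,\cdot)$ and collect the terms along horizontal edges. By (2), boundary edges and segments reaching $\partial\Omega$ contribute nothing. Hence
$$E=\sum_{\rho\text{ horizontal MIS}}\ \sum_{l=0}^{q-1}(-1)^{q-1-l}\int_\rho F_{\rho,l}^{(p)}\,J_{\rho,l}^{(p)}\,dx,$$
where, for $\rho$ on the line $y=s$,
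$$F_{\rho,l}(x)=\partial_y^lf_\rho(x,s),\qquad J_{\rho,l}(x)=\partial_y^{2q-1-l}u(x,s^-)-\partial_y^{2q-1-l}u(x,s^+).$$

Fix $\rho$ and $l$. The function $F$ is a single polynomial of degree at most $2p-1$ along all of $\rho$. By the congruences across vertical edges, both one-sided limits in $J$ are piecewise polynomial and $C^{p-1}$ in $x$.

Each endpoint of $\rho$ is a T-junction. Just beyond it, the line $y=s$ runs through the interior of a cell, where $J=0$. So $J,J',\dots,J^{(p-1)}$ vanish at both endpoints of $\rho$. Integrating by parts $p$ times gives
$$\int_\rho F^{(p)}J^{(p)}\,dx=(-1)^p\int_\rho F^{(2p)}J\,dx=0 .$$
Thus $E=0$, and $\partial_x^p\partial_y^qu=0$ on every cell.

*Conclusion.* On a horizontal line containing no vertex, $\partial_y^qu$ is $C^{p-1}$ and piecewise of degree less than $p$. It is therefore a single polynomial. It has compact support, so it is zero.

It follows that on a vertical line containing no vertex, $u$ is $C^{q-1}$, piecewise of degree less than $q$, and compactly supported. Hence $u=0$. By (2) and its vertical analogue, every $f_\rho$ is zero. ∎

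**Proof of Theorem 1.** Let $M_i\subseteq M(\mathcal T)$ consist of the families that vanish on $B_0\cup\dots\cup B_i$. Then $M_0=M(\mathcal T)$ and $M_k=0$. By Lemma 5, it suffices to bound $\dim M_{i-1}/M_i$ by the terms of (1) that belong to $B_i$. Let $f\in M_{i-1}$.

In case (a), say $\rho$ is horizontal. Then $f_\rho$ has $\omega(\rho)$ prescribed zeros in $x$, counted with multiplicity. It lies in a space of dimension $(m+1-\omega(\rho))_+\mu(\rho)$, as required.

In case (b), record the coefficients of $x^j$, $j\ge2p$, in $f_\rho$ for each horizontal $\rho\in B_i$. Also record the coefficients of $y^j$, $j\ge2q$, for each vertical $\rho\in B_i$. The number of scalars recorded is exactly the contribution of $B_i$ to (1). We show that $f\in M_i$ when they all vanish.

Each maximal segment of $\mathcal T_i$ lies in a segment $\rho\in B_0\cup\dots\cup B_i$. Give it the reduction of $f_\rho$ modulo $\ell_\rho^p$ if it is vertical, and modulo $\ell_\rho^q$ if it is horizontal. Since the recorded coefficients vanish, this is an element of $M(\mathcal T_i)$ for the parameters of Lemma 6. So it is zero.

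Now let $\rho\in B_i$ be horizontal. It contains an edge of $\mathcal T_i$. Each endpoint of that edge lies on a vertical segment $\rho'$ that carries an edge of $\mathcal T_i$, so $f_{\rho'}\equiv0\pmod{\ell_{\rho'}^p}$. By compatibility, the full class $f_\rho$ vanishes to order $p$ in $x$ at both endpoints. Its degree in $x$ is less than $2p$, so $f_\rho=0$. The vertical case is symmetric. ∎

**Proof of Corollary 2.** Use one block of kind (b), with $p$ and $q$ the smallest vertical and horizontal multiplicities. In part 1 we have $2p\ge m+1$ and $2q\ge m'+1$, so $h=0$. The bound in part 2 follows from $m+1-2\mu=2r+1-m$ and its analogue for $m'$.

Under the hypotheses for equality, there are exactly $2(n_h+n_v)$ vertices on MISs. So $M(\mathcal T)$ is defined by $2\mu\nu(n_h+n_v)$ equations in $(m+1)\nu n_h+(m'+1)\mu n_v$ unknowns. This gives the matching lower bound. ∎

## 4. T-meshes simulate linear systems

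From now on assume (H). In terms of multiplicities, it says that $m\ge2\mu$, and that $m'+1\ge2\nu$ or $m+1\ge3\mu$. Put
$$U_t=(x-t)^\mu P_{m-\mu}\subset P_m,\qquad \kappa=\lfloor m/\mu\rfloor .$$
We use three elementary facts. The first two follow from Hermite interpolation and the third from the Vandermonde determinant.

* **(F1)** For $s\ne t$, we have $U_s+U_t=P_m$ and $\dim(U_s\cap U_t)=m+1-2\mu$.
* **(F2)** For $\kappa$ distinct points $s_i$, the intersection of the $U_{s_i}$ is $\prod_i(x-s_i)^\mu\cdot P_{m-\kappa\mu}$. For $\kappa+1$ distinct points it is zero.
* **(F3)** For any $\mu+1$ distinct points $s$, the powers $(x-s)^\mu$ span $P_\mu$.

A *system* $\Sigma$ has finitely many unknowns $a_i\in P_m$ and a finite ordered set of *labels*, which take increasing real values. Each condition has the form $\sum n_ia_i=0$ or $\sum n_ia_i\in U_t$, where $n_i\in\mathbb Z$ and $t$ is a label. Write $\operatorname{Sol}(\Sigma)$ for the solution space.

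**Proposition 7.** From a system $\Sigma$ one can construct, in polynomial time, an integer $D$ and a T-mesh of a rectangle whose $x$-nodes include the labels in their given order, such that in every realization
$$\dim\mathcal S=D+(m'+1)\dim\operatorname{Sol}(\Sigma).$$

The proof has four steps. Throughout, a *constant* is an integer that does not depend on the values of the labels or nodes. Auxiliary labels are placed after the original ones.

### Step 1. From systems to graphs

A *network* is a multigraph with labelled edges. A solution assigns $a_v\in P_m$ to each vertex so that $a_v-a_w\in U_t$ for each edge $vw$ with label $t$.

A network with distinguished terminals *defines* a linear relation if, for all label values, restriction to the terminals maps its solutions onto that relation with a kernel of constant dimension. Replacing a relation by a network that defines it adds a constant to the dimension of the solution space.

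By (F2), $\kappa+1$ parallel edges with distinct labels define equality. We now define the relation $a-b=a'-b'$.

Take $\kappa$ disjoint groups of $\mu+1$ auxiliary labels. For each choice of one label from every group, intersect the corresponding spaces $U_t$. Call the resulting spaces $W_1,\dots,W_d$. The condition that a difference lie in $W_i$ is imposed by $\kappa$ parallel edges. By (F2) and (F3), the sum of the $W_i$ contains every product of $\kappa$ elements of $P_\mu$ and one element of $P_{m-\kappa\mu}$. Hence $\sum W_i=P_m$.

Let $s$ be another auxiliary label, so that $W_i\cap U_s=0$. Form a ladder with conditions
$$a_i-b_i\in U_s\quad(0\le i\le d),\qquad a_i-a_{i-1}\in W_i,\quad b_i-b_{i-1}\in W_i\quad(1\le i\le d).$$
These force $(a_i-b_i)-(a_{i-1}-b_{i-1})\in W_i\cap U_s=0$. On the other hand, $a_d-a_0$ is arbitrary because $\sum W_i=P_m$. So the ladder defines
$$a_0-b_0=a_d-b_d\in U_s .$$
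Its kernel is that of the surjection $\bigoplus W_i\to P_m$, which has constant dimension.

With one more label $s'$, combine two ladders to impose
$$a-c=a'-c'\in U_s,\qquad c-b=c'-b'\in U_{s'},$$
where $c,c'$ are not terminals. By (F1), this defines $a-b=a'-b'$.

Fix a base vertex $o$, and represent an unknown $a$ of $\Sigma$ by a vertex with value $a_o+a$. We can now express sums, differences, equality and membership in $U_t$. Repeated doubling gives integer multiples in polynomial size, and all intermediate unknowns are uniquely determined. The free choice of $a_o$ adds $m+1$ dimensions. We obtain a network whose solution space has dimension $\dim\operatorname{Sol}(\Sigma)$ plus a constant. By adding pendant edges, we may assume that every label occurs.

### Step 2. Making the graph planar

Replace each edge $vw$ of label $t$ by an edge $vz$ of label $t$, where $z$ is a new vertex, followed by $\kappa+1$ parallel edges $zw$ with labels used nowhere else. This does not change the solution space.

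Draw the graph with polynomially many simple crossings and no self-crossings, keeping the edges $vz$ short and uncrossed. Any two edges that cross then have different labels $s\ne t$.

Insert a vertex at each crossing, one crossing at a time, keeping the labels on the four half-edges. The new conditions imply the old ones. Given a solution of the old ones, the new vertex has prescribed classes modulo $U_s$ and modulo $U_t$. By (F1), it can be chosen with exactly $m+1-2\mu$ free parameters.

Finally, subdivide every edge, keeping its label on both halves. Each subdivision adds the constant $\dim U_t$. The result is a simple planar network $G$.

### Step 3. From planar graphs to arrangements

Put $L=\max(m,m')\ge2$ and tile the plane by $L\times L$ squares. Each tile carries a grid of $L+1$ horizontal and $L+1$ vertical segments at integer coordinates. Reserve one column of tiles for each label, in the given order, and identify the label with an interior vertical grid line of that column.

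We construct pairwise disjoint closed *bodies* $Z_v$, one for each vertex of $G$, with two properties:

* Each body is a union of tiles that is connected through shared sides.
* For each edge $vw$, the column of its label contains an unused tile whose two vertical neighbours belong to $Z_v$ and $Z_w$.

Every simple planar graph has a visibility representation on an integer grid of linear width and height, computable in polynomial time [RT, TT]. In it, vertices are disjoint horizontal bars. Edges are vertical segments with disjoint interiors that join the corresponding bars and meet no others.

Scale this representation by $4$, and replace bars and edges by rows and columns of tiles. Stretch it vertically so that each edge $e$ crosses its own tall horizontal band, which contains no bar and is disjoint from the other bands. Inside that band, let all columns crossing it make the same sideways detour, out and back, as parallel staircases of slope $\pm1$. They remain disjoint. Choose the detour so that $e$ runs vertically for five tiles in the column reserved for its label, and remove the middle tile. The connected pieces that remain are the bodies. Their total size is polynomial.

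Draw the grids of all tiles in the bodies. Across each removed tile, draw the vertical segment on the line of its label, and call it a *link*. Let $\mathcal A$ be the arrangement formed by the maximal straight segments of this drawing.

**Claim.** In every realization, the compatible families on $\mathcal A$ form a space isomorphic to $\operatorname{Sol}(G)\otimes P_{m'}$.

Consider one tile. Let $j_x:P_m\to X$ record the derivatives of order less than $\mu$ at its $L+1$ abscissae, and define $j_y:P_{m'}\to Y$ similarly with $\nu$. Both maps are injective. The array of vertex jets of a compatible family lies in
$$(\operatorname{im}j_x\otimes Y)\cap(X\otimes\operatorname{im}j_y)=\operatorname{im}j_x\otimes\operatorname{im}j_y .$$
So it is the array of a unique $u\in R$. By injectivity, $f_\rho$ is the class of $u$ on every segment through the tile.

Two tiles with a common side share $L+1$ parallel maximal segments, so they have the same $u$. Each body therefore carries a single polynomial $u_v$. A link with label $t$ imposes exactly the condition $u_v\equiv u_w\pmod{(x-t)^\mu}$. Conversely, polynomials satisfying these congruences define a compatible family. Expanding in powers of $y$ proves the claim.

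### Step 4. From arrangements to T-meshes

Place $\mathcal A$ inside the central cell of a $3\times3$ subdivision of a rectangle $\Omega$. Require families to vanish on the four dividing segments.

Every endpoint of a segment of $\mathcal A$ lies on a perpendicular segment. So the only obstacles to having a T-mesh are *corners*: interior points of $\Omega$ where a horizontal and a vertical segment both end. We remove the corners one at a time by adding segments.

At each step we check that the linear map from the new unknowns $f_\rho$ to the jet mismatches at the new vertices is surjective. Every old compatible family then extends. The dimension increases by the number of new scalar unknowns minus the number of new scalar equations, which is a constant. The checks use only the order of the nodes, so they hold in every realization.

After reflections, suppose that a horizontal segment $\rho$ arrives at the corner $(x_*,y_*)$ from the left and a vertical segment $\rho'$ arrives from below. Choose $\varepsilon>0$ smaller than every gap between current nodes.

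*Case $m+1\ge3\mu$.* Extend $\rho'$ upward by $\varepsilon/2$. Through its new endpoint draw a horizontal segment, ending at the first vertical segment on each side. There are three new vertices, all on this segment. Three-point Hermite interpolation gives surjectivity.

*Case $m'+1\ge2\nu$.* Let $y_-<y_*<y_+$ be the heights of the nearest horizontal segments crossing the strip $x_*<x<x_*+\varepsilon$. Choose
$$x_*<x_{\mu+1}<\dots<x_1<x_0<x_*+\varepsilon,\qquad y_*-\varepsilon<y_1<\dots<y_{\mu+1}<y_* .$$
Add $V_0=\{x_0\}\times[y_-,y_+]$. Then, for $i=1,\dots,\mu+1$ in turn, add
$$H_i=[x_*,x_{i-1}]\times\{y_i\},\qquad V_i=\{x_i\}\times[y_i,y_+].$$
Finally, extend $\rho$ to the point $\gamma=(x_{\mu+1},y_*)$ of $V_{\mu+1}$.

When it is added, each $H_i$ or $V_i$ meets the existing segments only at its two endpoints. By two-point Hermite interpolation, we can therefore prescribe the mismatches at all new vertices other than $\gamma$. It remains to adjust the mismatch at $\gamma$ without changing the others.

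For $1\le i\le\mu+1$ and $g\in R_{m-2\mu,\,m'-\nu}$, put
$$u=(x-x_*)^\mu(x-x_{i-1})^\mu(y-y_+)^\nu g .$$
Assign $u$ to $H_i,V_i,\dots,H_{\mu+1},V_{\mu+1}$, and assign $0$ to all other segments. Apart from $\gamma$, these two groups of segments meet only on the lines $x=x_*$, $x=x_{i-1}$ and $y=y_+$. The jet of $u$ is zero there, so the only mismatch is at $\gamma$.

By (F3), sums of these assignments put an arbitrary element of
$$(x-x_*)^\mu(y-y_+)^\nu R_{m-\mu,\,m'-\nu}$$
on $V_{\mu+1}$. The prefactor is nonzero at $\gamma$, and we have $m-\mu\ge\mu-1$ and $m'-\nu\ge\nu-1$. So these polynomials realize every jet at $\gamma$, which proves surjectivity.

In both cases one corner disappears, none is created, and a bounded number of segments is added. When no corners remain, no face has a reflex angle, so every face is a rectangle. We have a T-mesh whose MISs are the segments drawn in the central cell. Its space $M$ has dimension $(m'+1)\dim\operatorname{Sol}(\Sigma)$ plus an explicit constant. Since $\chi$ is also a constant, Lemma 5 proves Proposition 7. ∎

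## 5. Universality

We now encode scalar arithmetic in a system. The next lemma supplies a one-dimensional space to serve as the scalars.

**Lemma 8.** Let $N=8m^2$ and $t_0<\dots<t_N$. Let $\mathcal K$ be the space of $K\in\mathbb R[x,z]$ of bidegree at most $(m,m)$ such that
$$\partial_z^lK(\cdot,j)\in U_{t_j}\qquad(0\le l\le m-\mu,\ \ 0\le j\le N).\tag{3}$$
If a Möbius transformation $\varphi=A/B$, with $A,B\in P_1$, satisfies $\varphi(t_j)=j$ for all $j$, then $\mathcal K=\mathbb R\,(A-zB)^m$. If there is no such transformation, then $\mathcal K=0$.

*Proof.* Condition (3) says that $\partial_x^i\partial_z^lK(t_j,j)=0$ for $i\le\mu-1$ and $l\le m-\mu$. These derivatives have order at most $m-1$. So $(A-zB)^m\in\mathcal K$ when $\varphi$ exists.

Conversely, let $0\ne K\in\mathcal K$. Factor it over $\mathbb R$ as
$$K=K_1(x)K_2(z)\prod F_i^{d_i},$$
where the $F_i$ are distinct irreducible polynomials involving both variables. Put $G=\prod F_i$. No $F_i$ divides $G_xG_z$. By Bézout's theorem, $G$ and $G_xG_z$ have at most $2m(4m-2)$ common zeros. Also, $K_1K_2$ vanishes at no more than $2m$ of the points $(t_j,j)$.

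There are $8m^2+1$ points $(t_j,j)$, and $K$ vanishes at all of them. So at one of them we have $K_1K_2\ne0$, $G=0$ and $G_xG_z\ne0$. Exactly one factor $F$ vanishes at this point, and both of its partial derivatives are nonzero. Let $d$ be its exponent in $K$.

The lowest Taylor term of $K$ at this point is a nonzero multiple of $(\alpha X+\beta Z)^d$ with $\alpha\beta\ne0$. It contains every monomial of degree $d$. If $d\le m-1$, one of these is $X^iZ^l$ with $i\le\mu-1$ and $l\le m-\mu$, contradicting (3). Hence $d\ge m$.

The degree bound now forces $K=cF^m$, with $F=A(x)-zB(x)$ irreducible of bidegree $(1,1)$. Thus $A/B$ is a Möbius transformation, and it sends each $t_j$ to $j$. Such a transformation is unique, so $F$ is unique up to a scalar. ∎

When $\varphi$ exists, it is finite and increasing on $[t_0,t_N]$. Indeed, two of the $t_j$ lie on the same branch, so $\varphi'>0$. A pole between $t_j$ and $t_{j+1}$ would then give $\varphi(t_j)>\varphi(t_{j+1})$.

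**Proof of Theorem 3.** Write
$$K=\sum_{i=0}^m\binom mi(-z)^{m-i}K^{[i]}(x).$$
Then (3) is a system in the unknowns $K^{[0]},\dots,K^{[m]}\in P_m$. Call such a tuple, subject to (3), a *register*. All unknowns of our system will belong to registers. If $\varphi$ does not exist, they all vanish by Lemma 8.

Suppose that $\varphi$ exists. A register then equals $c\,(A-zB)^m$ for a unique real number $c$, its *value*, and
$$K^{[i]}=c\,B^m\varphi^i .$$
Integer linear relations between values are imposed by the same relations between registers.

Put $\xi_j=\varphi(\tau_j)$. To multiply by $\xi_j$, take registers $K_0,\dots,K_\mu$ with values $c_0,\dots,c_\mu$, and impose
$$\sum_{i=0}^\mu(-1)^i\binom\mu iK_i^{[\mu-i]}\in U_{\tau_j}.\tag{4}$$
The left side is $B^m\cdot(Q\circ\varphi)$, where
$$Q(\zeta)=\sum_{i=0}^\mu(-1)^i\binom\mu ic_i\zeta^{\mu-i}.$$
Since $B(\tau_j)\ne0$ and $\varphi'(\tau_j)\ne0$, condition (4) says that $Q$ vanishes to order $\mu$ at $\xi_j$. Equivalently, $Q=c_0(\zeta-\xi_j)^\mu$, that is, $c_i=c_0\xi_j^i$ for all $i$. In particular $c_1=c_0\xi_j$, and no new freedom is introduced.

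Start with one register of value $c$. Use (4) repeatedly to produce a register of value $c\,\xi^\alpha$ for each monomial $\xi^\alpha$ occurring in the $g_i$. Then impose the linear relations $c\,g_i(\xi)=0$.

The solution space has dimension $1$ if $\varphi$ exists and all $g_i(\xi)$ vanish. Otherwise it has dimension $0$. For quadratic $g_i$ the system has polynomial size. Proposition 7 completes the proof. ∎

**Proof of Corollary 4.** Realizations for which $\varphi$ does not exist always occur, because three points determine $\varphi$. Over the other realizations, $\xi$ ranges over exactly the simplex
$$\Delta=\{0<\xi_1<\dots<\xi_n<1\}.$$
So the mesh of Theorem 3 is unstable if and only if the $g_i$ have a common zero in $\Delta$. This is also equivalent to its largest dimension exceeding $D$.

*Parts 1 and 2.* It is $\exists\mathbb R$-complete to decide whether integer polynomials of degree at most two have a common zero in the unit ball [Sc]. After adding a slack variable, we may assume that $\sum_{j=1}^n w_j^2=1$ is one of the equations. Substitute $w_j=4(n+1)\xi_j-4j$. Every real solution has $|w_j|\le1$, so it corresponds to a point of $\Delta$. This proves both hardness statements.

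For membership in $\exists\mathbb R$, Lemma 5 expresses $h$ as the nullity of a matrix $C$ of polynomial size, whose entries are polynomials of bounded degree in the nodes. The condition $\operatorname{rank}C=k$ is existential: it says that $PCQ=\operatorname{diag}(I_k,0)$ for some invertible $P,Q$. So the existence of two realizations with different ranks is an existential sentence of polynomial size.

*Part 3.* Take $g_1=2\xi_1^2-1$. It has a zero in $\Delta$, but rational nodes give a rational $\xi_1$.

*Part 4.* Here $\mu=1$, and we use simpler registers. Let $\varphi=A/B$ be the Möbius transformation with $\varphi(t_j)=j$ for $j=0,1,2$, which always exists. As above, it is finite and increasing on $[t_0,t_2]$. Put $\pi=\prod_{j=3}^{m+1}(x-t_j)$.

A register is now a pair $a,b\in P_m$, both vanishing at $t_3,\dots,t_{m+1}$, with $a-jb\in U_{t_j}$ for $j=0,1,2$. The polynomial $(aB-bA)/\pi$ has degree at most two and three zeros, so it vanishes. The registers are therefore exactly the pairs $c\,(\pi A,\pi B)$. For two registers $(a,b)$ and $(a',b')$, with values $c$ and $c'$, the condition $a-b'\in U_{\tau_j}$ says that $c'=\xi_jc$.

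Let $C(\xi)$ be a square matrix of integer affine-linear forms. We can now express $C(\xi)\mathbf c=0$ as a system. Proposition 7 gives a mesh with
$$\dim\mathcal S=D+(m'+1)\dim\ker C(\xi)$$
in every realization. Since $\xi$ ranges over the open set $\Delta$, the smallest dimension equals $D$ exactly when $\det C$ is not identically zero. ∎

**Remark.** For highest smoothness, [HC1, HC2] exclude "vanishable" MISs, meaning those with at most degree-plus-one vertices. Theorem 3 and Corollary 4 remain true under that restriction.

To see this, subdivide every cell inside the central rectangle by $L+1$ chords in each direction, using new nodes. Every MIS then has at least $L+3$ vertices. By the argument of Step 3, extending a compatible family to the chords of a cell amounts to choosing $u\in R$ with prescribed compatible restrictions to the four sides. The bilinearly blended Coons interpolant is one choice, and there are exactly $(m-1)(m'-1)$ free parameters. So only the constant $D$ changes.
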